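\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\mm{\mathfrak{m}}
\def\aa{\mathfrak{a}}
\def\qq{\mathfrak{q}}
\def\SS{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Implicitization and torsion of the symmetric algebra along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bus\'e, Chardin and Jouanolou computed the MacRae invariant of the graded parts of the symmetric algebra attached to a parametrized hypersurface. From a sharp degree on, it is a power of the implicit equation times explicit powers of linear forms, one for each base point that is not a complete intersection. We give a short proof of the whole statement, without approximation complexes or local cohomology. Along a generic line the invariant becomes the characteristic polynomial of a multiplication map. The factorization is read on the points of a finite scheme, and the degree bound on the size of the matrix.
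\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_{n+1}$ be forms of the same degree $d\geq 1$ in $A:=k[X_1,\ldots,X_n]$, where $n\geq 2$ and $k$ is an algebraically closed field of any characteristic (see Remark \ref{field} for other fields). They define a rational map
$$\lambda=(f_1:\cdots:f_{n+1}):\PP^{n-1}_k\dashrightarrow \PP^n_k=\Proj(B),\qquad B:=k[T_1,\ldots,T_{n+1}].$$
Write $I$ for the ideal they generate, $I_X$ for its saturation and $X:=\Proj(A/I)$ for the base scheme. Two assumptions are in force everywhere: $X$ is finite, possibly empty, and the closed image of $\lambda$ is a hypersurface $\Hc$. Let $H$ be an irreducible equation of $\Hc$, let $E$ be the function field of $\PP^{n-1}_k$, and put $\deg(\lambda):=[E:k(\Hc)]$.

A \emph{syzygy} is an element $\sum a_iT_i$ of $A\otimes_kB_1$ with $\sum a_if_i=0$. The symmetric algebra $\Sym_A(I)$ is the quotient of $A\otimes_kB$ by the syzygies. It defines a subscheme $V$ of $\PP^{n-1}_k\times\PP^n_k$ containing the closure $\Gamma$ of the graph of $\lambda$. Its part $\Sym_A(I)_\nu$ of degree $\nu$ in the $X_i$ is a $B$-module, presented by a matrix of linear forms with $\dim_kA_\nu$ rows. The minors of that size generate the initial Fitting ideal, and their greatest common divisor $F_\nu$ generates the MacRae invariant $\SS(\Sym_A(I)_\nu)$ \cite{North}. When the module is not torsion, $F_\nu=0$.

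For $x\in X$, let $\Ic_x$ be the ideal of $X$ in the local ring $(\OO_x,\mm_x)$ of $\PP^{n-1}_k$, with colength $d_x$ and Hilbert--Samuel multiplicity $e_x$. Syzygies commute with localization, so their values at $x$ span the kernel of the surjection $B_1\to\Ic_x/\mm_x\Ic_x$ given by the $f_i$. Hence the fibre $V_x\subseteq\PP^n_k$ is a linear space, of dimension one less than the minimal number of generators of $\Ic_x$. Suppose that this number is at most $n$ for all $x\in X$. It equals $n-1$ at the complete intersection points, and $n$ on the set $S$ of the other base points. For $x\in S$ the above kernel is therefore spanned by one linear form $L_x\neq0$: every syzygy specializes at $x$ to a multiple of $L_x$, and some syzygy to a nonzero multiple.

Here is the result to be proved; $\indeg$ denotes the least degree of a nonzero homogeneous element.

\begin{thm}[\cite{BuJo,BC,BCJ}]\label{main}
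Assume that $\Ic_x$ is generated by at most $n$ elements for every $x\in X$, and set
$$\eta:=(n-1)(d-1)-\indeg(I_X),\qquad D:=d^{n-1}-\sum_{x\in X}d_x.$$
\begin{itemize}
\item[\rm(a)] If $\nu\geq\eta$, then $F_\nu$ has degree $D$ and, up to a nonzero constant,
$$F_\nu=H^{\deg(\lambda)}\prod_{x\in S}L_x^{e_x-d_x}.$$
\item[\rm(b)] If $\nu<\eta$, then $F_\nu=0$ or $\deg F_\nu<D$. Thus $\SS(\Sym_A(I)_\nu)$ equals $\SS(\Sym_A(I)_\eta)$ exactly when $\nu\geq\eta$.
\item[\rm(c)] These conditions are equivalent: {\rm(i)} $I$ is of linear type on the punctured spectrum; {\rm(ii)} $X$ is locally a complete intersection; {\rm(iii)} $V=\Gamma$; {\rm(iv)} $\SS(\Sym_A(I)_\nu)=(H^{\deg(\lambda)})$ for all $\nu\geq\eta$.
\end{itemize}
\end{thm}

Bus\'e and Jouanolou \cite{BuJo} and Bus\'e and Chardin \cite{BC} established (c), together with the facts that for $\nu\geq\eta$ the form $F_\nu$ is independent of $\nu$, of degree $D$ and divisible by $H^{\deg(\lambda)}$. This is Theorem 1 in \cite{BCJ}. The extraneous factor in (a) and the sharpness of $\eta$ are Propositions 5 and 2 there.

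These proofs rest on the acyclicity of the approximation complex of cycles and on the local cohomology of Koszul cycles. In \cite{BCJ}, the sharpness then comes from a Hilbert series computation along this complex, and the exponent $e_x-d_x$ from the Poincar\'e series of a second approximation complex. The toric extensions by Botbol \cite{Bot} and by Chen and Wang \cite{CW} also go through approximation complexes and spectral sequences.

The proof below uses none of these tools, and no result of these papers. We restrict to a generic line of $\PP^n_k$, which is cut out by $n-1$ hyperplanes. The corresponding combinations of the $f_i$ define a finite complete intersection $Z$, and $F_\nu$ turns out to be the characteristic polynomial of $f_{n+1}/f_n$ acting on the ideal of $X$ in $Z$. Besides basic properties of Fitting ideals \cite[\S20.2]{Eis}, we need three textbook facts.
\begin{itemize}
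\item[(F1)] In a Cohen--Macaulay local ring, the multiplicity of a parameter ideal $\qq$ is its colength. A proper ideal $\aa\supseteq\qq$ with $\aa^r=\qq\aa^{r-1}$ for some $r$ has the same multiplicity as $\qq$ \cite[Theorems 17.11 and 14.13]{Mat}.
\item[(F2)] If $n$ forms in $n$ variables, of degrees $\delta_i\geq1$, have no common projective zero, they are a regular sequence. The quotient has dimension $\prod\delta_i$, and its socle is its top graded part, which is one-dimensional and of degree $\sum(\delta_i-1)$ \cite[Chapter 21]{Eis}.
\item[(F3)] An ideal generated by a regular sequence is of linear type \cite{HSV}. This serves only for (c).
\end{itemize}

The ingredients have antecedents. Writing an eliminant as the determinant of a multiplication map is the idea of Poisson's formula \cite[Chapter 3]{CLO}, and syzygy matrices are turned into pencils to intersect a surface with a curve in \cite{LBM}. Linear sections of symmetric algebras are a known tool for residual intersections \cite{HN}. Closest to our treatment of the base points is the work of Bignalet-Cazalet \cite{Big} on maps between varieties of equal dimension. Using a resolution of the symmetric algebra, he compares a general linear section with the quotient of the base ideal by general combinations of its generators, and relates the torsion components to Milnor and Tjurina numbers. The multiplicity count in Lemma \ref{fibre} is the argument of generic reductions, after Northcott and Rees \cite{NR}. Lemma \ref{dual} is a form of the Cayley--Bacharach theorem \cite{DGO}, and the quotient of $I_X$ by a complete intersection already governs the sharpness in \cite{BCJ}. We include proofs of both lemmas.

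Section \ref{line} reduces the syzygy matrix to a pencil. Section \ref{proof} finds the size and the determinant of this pencil, which proves Theorem \ref{main}. Section \ref{res} recalls the consequence for resultants.

\section{Reduction to a matrix pencil}\label{line}

Assume the hypothesis of Theorem \ref{main} and fix $\nu\in\ZZ$. Choose a nonzero $z\in A_1$ that vanishes at no point of $X$. A form $a\in A_m$ is regarded, when needed, as the function $a/z^m$.

The $V_x$, for $x\in X$, are finitely many proper linear subspaces of $\PP^n_k$. Pick a point $p$ outside them and outside $\Hc$, with $F_\nu(p)\neq0$ if $F_\nu\neq0$. After a linear change of the $T_i$, and the same change of the $f_i$, we have $p=(0:\cdots:0:1)$. We scale $H$, the $L_x$ and $F_\nu$ (if nonzero) to have value $1$ at $(0,\ldots,0,1)$.

As $p\notin\Hc$, we have $f_n\neq0$, and $f_1,\ldots,f_n$ have no common zero outside $X$. For $x\in X$, the condition $p\notin V_x$ gives a syzygy with $a_{n+1}(x)\neq0$, hence a relation
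\begin{equation}\label{rel}
f_{n+1}=c_1f_1+\cdots+c_nf_n\quad\text{in }\OO_x.
\end{equation}
So \emph{$f_1,\ldots,f_n$ already define the scheme $X$}. For $x\in S$ we have $L_x=T_{n+1}-\sum_{i\leq n}c_i(x)T_i$, and we take this formula as a definition of $L_x$ for $x\in X\setminus S$.

Let $K:=k(u_1,\ldots,u_{n-1})$, where the $u_i$ are indeterminates. Restriction to the generic line through $p$ is the homomorphism
$$B\to K[t],\qquad P\mapsto P^\flat:=P(u_1,\ldots,u_{n-1},1,t).$$
If a form $P$ has value $1$ at $(0,\ldots,0,1)$, then $P^\flat$ is monic of the same degree and determines $P$. By Gauss's lemma, forms without common factor remain without common factor in the principal ideal domain $K[t]$. Since Fitting ideals commute with base change,
\begin{equation}\label{fitt}
F_\nu^\flat\ \text{ generates the initial Fitting ideal of }\ \Sym_A(I)_\nu\otimes_BK[t].
\end{equation}

In $A_K:=A\otimes_kK$, consider the ideal
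$$J:=(f_1-u_1f_n,\ldots,f_{n-1}-u_{n-1}f_n),$$
and set $\Lambda:=A_K/J$ and $Z:=\Proj(\Lambda)$.

\begin{lem}\label{fibre}
The scheme $Z$ is finite and misses $z=0$. Its ring of functions is
$$\OO(Z)=E\times\prod_{x\in X}\OO_{Z,x},$$
where $K$ embeds in $E$ by $u_i\mapsto f_i/f_n$. Moreover:
\begin{itemize}
\item[\rm(1)] multiplication by $f_{n+1}/f_n$ on the $K$-vector space $E$ has characteristic polynomial $(H^\flat)^{\deg(\lambda)}$;
\item[\rm(2)] $\OO_{Z,x}$ has residue field $K$ and $\dim_K\OO_{Z,x}=e_x$.
\end{itemize}
\end{lem}

\begin{proof}
The equation $H(f_1/f_n,\ldots,f_{n+1}/f_n)=0$ is monic in its last argument. So $E$, which is finite over $k(\Hc)$, is finite over $k(f_1/f_n,\ldots,f_{n-1}/f_n)$. These $n-1$ functions are then algebraically independent, and we identify the field they generate with $K$. By Gauss's lemma $H^\flat$ is irreducible, so it is the minimal polynomial of $f_{n+1}/f_n$ over $K$. As $K(f_{n+1}/f_n)=k(\Hc)$, this gives (1).

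Let $C\subset E$ be the ring of the affine open set $f_n\neq0$ of $\PP^{n-1}_k$. The open part $f_n\neq0$ of $Z$ has ring $C\otimes_{k[u]}K$. This localization of $C$ lies between $K$ and $E$, so it is a field, and therefore equals $E$. The other points of $Z$ are the common zeros of $f_1,\ldots,f_n$, that is, the points of $X$, which are $K$-rational. This proves the decomposition, and $z$ vanishes at none of these points.

It remains to find the length at $x\in X$. There are $\binom{r+n-1}{n-1}$ monomials of degree $r$ in $n$ letters, whereas
$$\dim_k\Ic_x^r/\mm_x\Ic_x^r\leq\ell(\Ic_x^r/\Ic_x^{r+1})=O(r^{n-2}).$$
Thus $P(f_1,\ldots,f_n)\in\mm_x\Ic_x^r$ for some nonzero form $P\in k[T_1,\ldots,T_n]$ of degree $r\geq1$. Let $\aa$ and $\qq$ be the ideals generated by $I$ and $J$ in the local ring of $\PP^{n-1}_K$ at $x$. Then $\qq$ is a parameter ideal, $\aa$ has multiplicity $e_x$, and $\aa=\qq+(f_n)$, whence $\aa^r=\qq\aa^{r-1}+(f_n^r)$. Now
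$$P(f_1,\ldots,f_n)\equiv P(u_1,\ldots,u_{n-1},1)\,f_n^r\pmod{\qq\aa^{r-1}},$$
and the coefficient of $f_n^r$ is a nonzero element of $K$. Nakayama's lemma yields $\aa^r=\qq\aa^{r-1}$, so $\qq$ has colength $e_x$ by (F1).
\end{proof}

By (F2), the generators of $J$ followed by $z$ are a regular sequence. In particular $z$ is a nonzerodivisor on $\Lambda$. We set
$$N:=I_X\Lambda,\qquad R:=\Lambda/\ann_\Lambda(N),\qquad W:=(I\Lambda)_{\nu+d}\subseteq N_{\nu+d}.$$
Since $f_n$ and $f_{n+1}$ belong to $N$, multiplication by either of them induces a $K$-linear map $R_\nu\to W$.

\begin{prop}\label{pencil}
The map $f_n:R_\nu\to W$ is injective, and $\Sym_A(I)_\nu\otimes_BK[t]$ is isomorphic to the cokernel of
$$f_{n+1}-tf_n:\ R_\nu\otimes_KK[t]\longrightarrow W\otimes_KK[t].$$
\end{prop}

\begin{proof}
The ideals $N$ and $f_n\Lambda\subseteq N$ both define $X$ in $Z$, so $z^mN\subseteq f_n\Lambda$ for some $m$. As $z$ is a nonzerodivisor, they have the same annihilator. This is the injectivity.

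The free $K[t]$-module $A_\nu\otimes_kB_1\otimes_kK[t]$ has two surjections. The first, $T_i\mapsto f_i$, goes onto $I_{\nu+d}\otimes_kK[t]$, and its kernel is spanned by the syzygies. The second, $T_i\mapsto T_i^\flat$, goes onto $A_\nu\otimes_kK[t]$, and its kernel is spanned by the elements $a(T_i-T_i^\flat T_n)$ with $a\in A_\nu$ and $i\neq n$. Divide by the sum of the two kernels. Computed through the second surjection, the quotient is $\Sym_A(I)_\nu\otimes_BK[t]$. Computed through the first, it is $I_{\nu+d}\otimes_kK[t]$ modulo the elements $a(f_i-u_if_n)$ for $i<n$ and $a(f_{n+1}-tf_n)$. This is the stated cokernel.
\end{proof}

\section{The degree bound and the extraneous factor}\label{proof}

The size of the pencil is controlled by the next lemma.

\begin{lem}\label{dual}
One has $\dim_KR_\nu\leq\dim_KW\leq\dim_KN_{\nu+d}\leq D$, and $\dim_KR_\nu=D$ if and only if $\nu\geq\eta$.
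\end{lem}

\begin{proof}
By (F2), $\Lambda$ is a graded free $K[z]$-module of rank $d^{n-1}$. Since $I_X$ is saturated, $z$ is a nonzerodivisor on $\Lambda/N=(A/I_X)\otimes_kK$, which is thus free of rank $\sum d_x$. So $N$ is a graded direct summand of $\Lambda$, and
$$N\simeq\bigoplus_{j=1}^DK[z](-m_j).$$
With Proposition \ref{pencil}, this gives the inequalities. Also $\min_jm_j=\indeg(I_X)$, because $N$ agrees with $I_X\otimes_kK$ in degrees less than $d$ and contains the nonzero element $f_n$ in degree $d$.

Put $s:=(n-1)(d-1)$. By (F2), a homogeneous $K[z]$-basis of $\Lambda$ has exactly one element of degree $s$, and its class spans the socle of $\Lambda/z\Lambda$. Let $\tau:\Lambda\to K[z](-s)$ be the corresponding coordinate. Every nonzero ideal of $\Lambda/z\Lambda$ contains the socle, so the pairing $(a,b)\mapsto\tau(ab)$ is perfect modulo $z$. By the graded Nakayama lemma it is perfect over $K[z]$. The orthogonal of the ideal $N$ is its annihilator, since $\tau(aN)=\tau(aN\Lambda)$ vanishes only if $aN=0$. As $N$ is a direct summand,
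$$R\simeq\Hom_{K[z]}\bigl(N,K[z](-s)\bigr)\simeq\bigoplus_{j=1}^DK[z](m_j-s).$$
Hence $\dim_KR_\nu$ is the number of indices $j$ with $\nu\geq s-m_j$. It equals $D$ exactly when $\nu\geq s-\min_jm_j=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply \eqref{fitt} and Proposition \ref{pencil}. If $\dim_KR_\nu<\dim_KW$, the cokernel of the pencil is not torsion, so $F_\nu=0$. Otherwise $f_n:R_\nu\to W$ is bijective, and $F_\nu^\flat$ is the characteristic polynomial of the endomorphism
$$\varphi:W\to W,\qquad f_nr\mapsto f_{n+1}r\quad(r\in R_\nu).$$
In that case $\deg F_\nu=\dim_KR_\nu$. For $\nu<\eta$ this is less than $D$ by Lemma \ref{dual}, which proves the first assertion of (b). The second will follow from (a).

Let $\nu\geq\eta$. Then all the inequalities of Lemma \ref{dual} are equalities, so we are in the second case and $\deg F_\nu=\dim_KW=D$. The map $w\mapsto w/z^{\nu+d}$ embeds $W$ in the ideal $I\OO(Z)$, whose dimension is $d^{n-1}-\sum d_x=D$. By Lemma \ref{fibre}, it therefore identifies
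$$W=E\times\prod_{x\in X}I\OO_{Z,x},\qquad\text{with}\quad\dim_KI\OO_{Z,x}=e_x-d_x.$$
On the factor $E$, the map $\varphi$ is multiplication by $f_{n+1}/f_n$, with characteristic polynomial $(H^\flat)^{\deg(\lambda)}$. In $\OO_{Z,x}$, relation \eqref{rel} reads
$$f_{n+1}=\theta f_n,\qquad\theta:=c_1u_1+\cdots+c_{n-1}u_{n-1}+c_n,$$
so $\varphi$ acts on $I\OO_{Z,x}$ as multiplication by $\theta$. Since $\theta-\theta(x)$ is nilpotent and $t-\theta(x)=L_x^\flat$, the characteristic polynomial on this factor is $(L_x^\flat)^{e_x-d_x}$. Multiplying these polynomials and removing $\flat$, we get
$$F_\nu=H^{\deg(\lambda)}\prod_{x\in X}L_x^{e_x-d_x}.$$
For $x\notin S$ the exponent is zero by (F1). This proves (a).

We turn to (c). If $e_x=d_x$, then $I\OO_{Z,x}=0$, so $I$ and $J$ agree at $x$ and $x\notin S$. All the exponents in (a) are thus positive, and (ii) is equivalent to (iv). By (F3), (ii) implies (i), and (i) implies (iii) because the Rees algebra defines $\Gamma$. Finally, for $x\in S$ the subvariety $\{x\}\times V_x$ of $V$ has dimension $n-1$. It cannot lie in $\Gamma$, which is irreducible of dimension $n-1$ and dominates $\PP^{n-1}_k$. So (iii) implies (ii).
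\end{proof}

\begin{rem}\label{field}
Let $k$ be an arbitrary field. Extension to $\overline k$ affects neither $F_\nu$, $H$, $\deg(\lambda)$, $\eta$ and $\deg X$, nor the hypothesis of the theorem, nor conditions (i)--(iv). Here $H$ stays irreducible because $\Hc$ is the closed image of a geometrically integral variety. Theorem \ref{main} therefore holds over $k$, provided that $x$ runs over the geometric points of $X$. In particular $D=d^{n-1}-\deg X$.
\end{rem}

\section{Consequence for resultants}\label{res}

The following formula is Proposition 7 of \cite{BCJ} combined with (a). For $n=3$ it is their Corollary 8, which settled a conjecture of Bus\'e, Cox and D'Andrea \cite{BCD}. We deduce it as they do, with a dimension count in place of Avramov's criterion. The affine variant \cite[Proposition 10]{BCJ} is not considered here.

\begin{cor}
Under the hypothesis of Theorem \ref{main}, suppose that the syzygies form a free $A$-module with homogeneous basis $P_1,\ldots,P_n$. Then, up to a nonzero constant, the resultant with respect to $X_1,\ldots,X_n$ is
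$$\Res(P_1,\ldots,P_n)=H^{\deg(\lambda)}\prod_{x\in S}L_x^{e_x-d_x}.$$
\end{cor}

\begin{proof}
As a set, $V$ is the union of $\Gamma$ and the $\{x\}\times V_x$ for $x\in X$, so it has codimension $n$. In $\Spec(A\otimes_kB)$, the zero set of the $P_i$ lies in the union of the cone over $V$ and the two subspaces where all the $X_i$, or all the $T_i$, vanish. It therefore has codimension $n$, and the $P_i$ are a regular sequence. For such a sequence, the resultant generates the MacRae invariant of the degree $\nu$ part of $(A\otimes_kB)/(P_1,\ldots,P_n)$ for $\nu\gg0$ \cite[\S3.5]{J95}. This quotient is $\Sym_A(I)$, and (a) applies.
\end{proof}

\begin{exmp}
Take $n=d=3$ and
$$(f_1,f_2,f_3,f_4)=(X_1^2X_3,\ X_1X_2X_3,\ X_2^2X_3,\ X_1^3+X_2^3).$$
The map $\lambda$ is birational onto the quadric $H=T_1T_3-T_2^2$. The base scheme consists of a complete intersection of degree $3$ on the line $X_3=0$ and the point $x=(0:0:1)$. There $\Ic_x=(X_1,X_2)^2$, so $d_x=3$, $e_x=4$ and $L_x=T_4$. We have $\eta=1$ and $D=3$. By the Hilbert--Burch theorem the syzygies have the basis
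$$X_2T_1-X_1T_2,\qquad X_2T_2-X_1T_3,\qquad X_1T_1+X_2T_3-X_3T_4.$$
Thus $F_0=0$, while $F_1$ and the resultant are both given by
$$\det\begin{pmatrix}-T_2&-T_3&T_1\\ T_1&T_2&T_3\\ 0&0&-T_4\end{pmatrix}=-(T_1T_3-T_2^2)\,T_4=-HL_x.$$
\end{exmp}

\end{document}
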